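\documentclass[12pt]{amsart}

\def\QQ{{\mathbf Q}}
\def\Sym{{\mathfrak S}}
\def\ch{\operatorname{ch}}
\def\wt{\operatorname{wt}}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Signs of characteristic numbers]
{Signs of characteristic numbers of Hilbert schemes of points
and generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface and $H_n$ its Hilbert
scheme of $n$ points. If $S$ is a K3 surface, $H_n$ is an irreducible
holomorphic symplectic manifold of dimension $2n$. If $S$ is abelian,
so is the fibre $K_n$ of the summation map $H_{n+1}\to S$, the
generalized Kummer variety. Their odd Chern classes vanish rationally.

Ellingsrud and Str{\o}mme \cite{ES} determined Nakajima's constants by
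an induction along the incidence variety in $H_n\times H_{n+1}$. The
same kind of induction shows that the Chern numbers of $H_n$ depend
only on those of $S$ \cite{EGL}, and this makes them computable in low
dimensions. For the two series above they turned out to be positive.
Nieper-Wi\ss kirchen \cite{NW} asked whether this is so for all compact
hyperk\"ahler manifolds; see also \cite{OSV,Li}. Oberdieck, Song and
Voisin \cite{OSV} proved that the Chern character numbers of $K_n$ have
sign $(-1)^n$. That does not determine the signs of monomials in the
Chern classes, or in the Hirzebruch classes $L_k\in H^{4k}$, which are
alternating sums of Chern character numbers.

We do not settle the question, even for these two series. We settle its
analogue for the $L$-classes, and we prove positivity for some families
of Chern numbers in all dimensions. The main result is:

\begin{thm}\label{main}
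Let $X$ be $K_n$, or the Hilbert scheme $H_n$ of a K3 surface. If
$a+2b+3e+l_1+\dots+l_s=n$, then
\[
(-1)^{l_1+\dots+l_s}\int_X c_2^a\,c_4^b\,c_6^e\,L_{l_1}\cdots L_{l_s}>0 .
\]
In particular, every $L$-number of $X$ has sign $(-1)^n$.
\end{thm}

The reason is a positivity property of each single class in Nakajima's
basis, which turns out to be stable under products. For $L$ it comes
from an identity of Kawanaka. For $c_2,\dots,c_{2k}$ it amounts to
finitely many inequalities, independent of $n$, and we verify them for
$k=3$. On the Kummer varieties a second argument allows one Chern class
of arbitrary degree.

\begin{thm}\label{second}
Let $a+2b+k+k_1+\dots+k_s=n$, where $a,b,k,s\ge0$ and all $k_j\ge3$. If
$5\sum_jk_j(k_j-1)\le n+1$, then
\[
\int_{K_n}c_2^a\,c_4^b\,c_{2k}\,c_{2k_1}\cdots c_{2k_s}>0 .
\]
\end{thm}

\section{Proof of the main theorems}

On a holomorphic symplectic manifold of dimension $2n$ write formally
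$c(T)=\prod_{i=1}^n(1+x_i^2)$. For an even power series $f$ with
$f(0)=1$ put $\Phi_f=\prod_if(x_i)$. Thus $f=1+x^2$ gives the total
Chern class, and $f=(x\coth x)^2$ gives $\sum(-1)^kL_k$. The
coefficients of $f$ may depend on variables $u_j$. An inequality between
series always means an inequality between all their coefficients.

Put $D=z\,d/dz$ and
\[
Z_f=\sum_\lambda z^{|\lambda|}\prod_{h}\frac{f(th)}{t^2h^2},
\]
where $\lambda$ runs through all partitions and $h$ through the hook
lengths of $\lambda$. We shall use three propositions, whose proofs are
postponed to the next section. The first is essentially known.

\begin{prop}\label{geometry}
We have $\log Z_f=t^{-2}F+G+O(t^2)$ for power series $F$, $G$ in $z$.
Moreover, with $H_n$ the Hilbert scheme of a K3 surface,
\[
\sum_{n\ge0}z^n\int_{H_n}\Phi_f=\exp(24\,G),\qquad
\sum_{n\ge1}z^n\int_{K_{n-1}}\Phi_f=D^4F .
\]
\end{prop}

Let $s_\lambda$ and $p_\mu$ be the Schur and power sum symmetric
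functions, and $z_\mu$ the order of the centralizer of a permutation of
type $\mu$. Define $\kappa_f(\mu)$ by
\begin{equation}\label{kappa}
\sum_\lambda s_\lambda\prod_h\frac{f(th)}{h}
=\exp\sum_{\mu\ne\emptyset}\kappa_f(\mu)\,\frac{p_\mu}{z_\mu}.
\end{equation}
By \cite{Vas} these are, up to normalization, the coefficients of the
logarithm of the equivariant class $\Phi_f$ on the Hilbert schemes of
the plane, in Nakajima's basis. Their leading terms for $l(\mu)\le2$ are
computed in \cite{BNW,NW2}. Put $\|\mu\|=|\mu|+l(\mu)-2$.

\begin{prop}\label{order}
If $\|\mu\|$ is odd, then $\kappa_f(\mu)=0$. In general
\[
\kappa_f(\mu)=t^{\|\mu\|}
\bigl(\kappa^0_f(\mu)+\kappa^1_f(\mu)\,t^2+O(t^4)\bigr).
\]
\end{prop}

For the third proposition write $\log f=\sum a_kx^{2k}$ and
$A=DF=\sum r_mz^m$. Note that $r_1=1$. Define $\omega_0=1$, and series
$\omega_k$ without constant term by
\begin{equation}\label{lenard}
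D^3\omega_{k+1}=4\,(D^2A)\,D\omega_k+2\,(D^3A)\,\omega_k .
\end{equation}

\begin{prop}\label{flow}
For $k\ge1$ we have
$\partial F/\partial a_k=\frac12(2k)!\,\omega_{k+1}$.
\end{prop}

Setting $p_1=z/t^2$ and $p_k=0$ for $k>1$ in \eqref{kappa} gives $Z_f$.
Hence
\begin{equation}\label{FG}
F=\sum_n\kappa^0_f(1^n)\frac{z^n}{n!},\qquad
G=\sum_n\kappa^1_f(1^n)\frac{z^n}{n!}.
\end{equation}
Call $f$ \emph{positive} if $\kappa_f^0(\mu)\ge0$ and
$\kappa^1_f(\mu)\ge0$ for all $\mu$.

\begin{lemma}\label{product}
If $f$ and $g$ are positive, then so is $fg$.
\end{lemma}

\begin{proof}
Let $C_f$ be the central element of the group algebra of $\Sym_n$ which
acts on the irreducible representation $\lambda$ by $\prod_hf(th)$. Then
$C_{fg}=C_fC_g$. Consider pairs $(P,\pi)$, where $\pi\in\Sym_n$ and $P$
is a partition of $\{1,\dots,n\}$ into $\pi$-stable blocks. Let
$\kappa_f(P,\pi)$ be the product over the blocks $B$ of $\kappa_f$ of
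the cycle type of $\pi|_B$. The formula for the central idempotents and
the exponential formula turn \eqref{kappa} into
\begin{equation}\label{blocks}
C_f=\sum_{(P,\pi)}\kappa_f(P,\pi)\,\pi .
\end{equation}
These equations, for all $n$, determine $\kappa_f$. Multiply two of them
and group the terms by the join of the two set partitions. For $\pi$ of
type $\mu$ this gives
\begin{equation}\label{glue}
\kappa_{fg}(\mu)=\sum\kappa_f(P,\sigma)\,\kappa_g(Q,\tau),
\end{equation}
where $\sigma\tau=\pi$ and $P\vee Q$ has a single block.

Let $\|P,\pi\|$ be the sum of $\|\cdot\|$ over the cycle types on the
blocks. By a classical result of Hurwitz, this is the least length of a
factorization of $\pi$ into transpositions which generate a group with
orbits $P$. Therefore (cf.\ \cite{CMSS})
\begin{equation}\label{triangle}
\|P\vee Q,\sigma\tau\|\le\|P,\sigma\|+\|Q,\tau\| .
\end{equation}
By proposition~\ref{order}, a term of \eqref{glue} of degree at most
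$\|\mu\|+2$ in $t$ is thus a product of coefficients $\kappa^0$ and
$\kappa^1$ of $f$ and $g$.
\end{proof}

\begin{lemma}\label{Lclass}
The series $f=(x\coth x)^2$ is positive, and $\kappa^0_f(1^m)>0$ for all
$m\ge1$.
\end{lemma}

\begin{proof}
Kawanaka \cite{Kaw} proved that
\[
\sum_\lambda s_\lambda(y)\prod_h\frac{1+q^h}{1-q^h}
=\prod_i\prod_{r\ge0}\frac{1+q^{r+1}y_i}{1-q^ry_i}\;
\prod_{i<j}\frac1{1-y_iy_j}.
\]
The logarithm of the right hand side is
\[
\sum_{k\text{ odd}}\frac{1+q^k}{1-q^k}\,\frac{p_k}{k}
+\sum_{k\ge1}\frac{p_k^2}{2k}.
\]
Take $q=e^{-2t}$ and replace $p_k$ by $t^kp_k$. We find that the only
nonzero coefficients for $g=x\coth x$ are $\kappa_g(k,k)=k\,t^{2k}$ and,
for odd $k$,
\[
\kappa_g(k)=t^k\coth kt
=t^{k-1}\Bigl(\frac1k+\frac k3\,t^2+O(t^4)\Bigr).
\]
So $g$ is positive, and then so is $f=g^2$. Now take $\sigma=\tau=1$ in
\eqref{glue}, with $P$ formed by the pairs $\{1,2\},\{3,4\},\dots$ and
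$Q$ by the pairs $\{2,3\},\{4,5\},\dots$, the remaining points being
singletons. This contributes $1$ to $\kappa^0_f(1^m)$.
\end{proof}

\begin{lemma}\label{Cclass}
The series $f=1+ux^2$ is positive modulo $u^4$, and
$\kappa^0_f(1^m)$ is a positive multiple of $u^{m-1}$ for $m\le4$.
\end{lemma}

\begin{proof}
Here $\kappa_f(\mu)$ depends only on $ut^2$, so we may put $t=1$. By
proposition~\ref{order} it vanishes modulo $u^4$ unless
$\|\mu\|\in\{0,2,4,6\}$. There are fourteen such $\mu$, all with
$|\mu|\le7$. Write $[m]=1+m^2u$. The character tables give:
\[
\begin{array}{l|l@{\qquad}l|l}
\mu&\kappa_f(\mu)&\mu&\kappa_f(\mu)\\ \hline
(1)&[1]&(1^4)&42u^3[1]\\
(1^2)&3u[1]&(3,1^2)&18u^3[1][3]\\
(3)&u[1][3]&(2^2,1)&48u^3[1][2]\\
(1^3)&8u^2[1]&(5,1)&5u^3[1][5](2+9u)\\
(3,1)&3u^2[1][3]&(4,2)&16u^3[1][2][4]\\
(2^2)&14u^2[1][2]&(3^2)&27u^3[1][3](2+7u)\\
(5)&2u^2[1][2][5]&(7)&5u^3[1][2][3][7]
\end{array}
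\]
All coefficients are nonnegative.
\end{proof}

As a check, the table and \eqref{glue} give $\int_{K_4}c_4^2=111750$ and
$\int_{K_6}c_6^2=12976376$, in agreement with \cite{NW}.

\subsubsection*{Proof of theorem~\ref{main}}
Let the signed monomial have $r$ factors, of real degrees
$4d_1,\dots,4d_r$. If the $j$-th factor is a Chern class, put
$f_j=1+u_jx^2$ and work modulo $u_j^4$. Otherwise put
$f_j=u_jx^2\coth^2(\sqrt{u_j}\,x)$. The monomial is the coefficient of
$u^d=\prod u_j^{d_j}$ in $\Phi_f$, where $f=\prod f_j$. By the three
lemmas $f$ is positive, so $F\ge0$ and $G\ge0$ by \eqref{FG}.

Since $\kappa_f(1)=f(t)$, we have $G\ge a_1z$, and $a_1$ is a linear
form in the $u_j$ with all coefficients positive. The coefficient of
$z^nu^d$ in $\exp(24G)$ is therefore positive. This proves the theorem
for $H_n$.

For $K_n$, cover $\{1,\dots,n+1\}$ by intervals $B_j$ with $d_j+1$
elements, each starting at the last point of the preceding one. In the
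$r$-fold version of \eqref{glue}, take for the $j$-th factor the identity
permutation, and the partition with the block $B_j$ and otherwise
singletons. This term contributes
$\prod_j\kappa^0_{f_j}(1^{d_j+1})$, a positive multiple of $u^d$, to
$\kappa_f^0(1^{n+1})$. No term contributes negatively. Now apply
proposition~\ref{geometry}. \qed

\medskip
We turn to theorem~\ref{second}. Let $N_k=\sum_ix_i^{2k}$, so that
$N_1=c_2$ and $N_k=\frac12(-1)^k(2k)!\,\ch_{2k}$. Regard the $r_m$ as
indeterminates, and let $\partial_k$ be the derivation of
$\QQ[r_1,r_2,\dots]$ given by
$\partial_kA=\frac12(2k)!\,D\omega_{k+1}$. Write $F_m=r_m/m$. By
propositions \ref{geometry} and \ref{flow}, for every $f$ we have
\begin{equation}\label{insert}
\int_{K_{m-1}}\Phi_f\,N_{k_1}\cdots N_{k_s}
=m^4\,\partial_{k_1}\cdots\partial_{k_s}F_m ,
\end{equation}
where the right hand side is evaluated at the $r_i$ belonging to $f$.
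By \eqref{lenard}, each $\partial_k$ preserves inequalities between
polynomials in the $r_i$.

\begin{lemma}\label{bound}
Put $\theta_k=\frac{(2k)!}{k!}\left(\frac23\right)^km^{1-k}$. For
$k\ge1$ we have, as polynomials in the $r_i$,
\[
\partial_1^kF\ge\frac{3^k}{k+1}\,D^{k-1}A^{k+1},\qquad
0\le\partial_kF_m\le\theta_k\,\partial_1^kF_m .
\]
\end{lemma}

\begin{proof}
In passing from $\omega_k$ to $\omega_{k+1}$, a term $z^i$ is replaced by
\[
\sum_j\frac{j^2(4i+2j)}{(i+j)^3}\,r_jz^{i+j}.
\]
The fraction is at most $2j/(i+j)$, because $j(2i+j)\le(i+j)^2$. Thus
$D\omega_{k+1}\le2\,\omega_k\,DA$, and so $\omega_k\le(2A)^k/k!$. This
gives
\begin{equation}\label{upper}
\partial_kF\le\frac{2^k\,(2k)!}{(k+1)!}\,A^{k+1}.
\end{equation}
On the other hand $\omega_1=2A$, and symmetrizing gives
\[
\partial_1F=\omega_2
=\sum_{i,j}2\Bigl(1-\frac{ij}{(i+j)^2}\Bigr)r_ir_jz^{i+j}
\ge\tfrac32A^2 .
\]
Hence $\partial_1A\ge3A\,DA$ and
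$\partial_1A^k\ge\frac{3k}{k+1}DA^{k+1}$. The first assertion follows by
induction on $k$. Comparing it with \eqref{upper} gives the second.
\end{proof}

\begin{lemma}\label{cfour}
For $m\ge3$ we have $(\partial_1^2-\partial_2)F_m\ge0$, and the
coefficient of $r_1^2r_{m-2}$ is positive.
\end{lemma}

\begin{proof}
Since $\theta_2=16/(3m)$, this follows from lemma~\ref{bound} when
$m\ge6$. In the other cases \eqref{lenard} gives:
\[
\begin{array}{c|c|c}
m&\partial_1^2F_m&\partial_2F_m\\ \hline
3&\frac{28}3r_1^3&\frac{20}3r_1^3\\[1mm]
4&\frac{118}3r_1^2r_2&\frac{65}3r_1^2r_2\\[1mm]
5&\frac{264}5r_1^2r_3+\frac{728}{15}r_1r_2^2&
\frac{594}{25}r_1^2r_3+\frac{1628}{75}r_1r_2^2
\end{array}
\]
\end{proof}

\subsubsection*{Proof of theorem~\ref{second}}
The Euler number of $K_{m-1}$ is $m^3\sigma(m)$, where $\sigma$ is the
sum of the divisors \cite{GS}. So $f=1+u_0x^2$ has
$r_m=\sigma(m)u_0^{m-1}$. By \eqref{insert}, multiplying any $f$ by
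$1+ux^2$ replaces $F$ by
\[
F+u\,\partial_1F+\tfrac12u^2(\partial_1^2-\partial_2)F\pmod{u^3}.
\]
Do this $a+b$ times, each time with a new variable. By lemmas
\ref{bound} and \ref{cfour} we obtain a series $f$ with all $r_i\ge0$.
These lemmas also show, one factor at a time, that
$\gamma=c_2^ac_4^bc_{2k}$ has positive integral over the Kummer variety
of the appropriate dimension. Note that $\gamma$ is a coefficient of
$\Phi_f$.

Put $m=n+1$ and $d=\sum k_j$. The first inequality of lemma~\ref{bound}
shows that $I=\int_{K_n}\gamma\,c_2^d$ is positive. For $\pi$ in
$\Gamma=\prod_j\Sym_{k_j}$, let $N_\pi$ be the product of the $N_l$ over
its cycle lengths $l$, and $\theta_\pi$ the product of the $\theta_l$
over its cycle lengths $l\ge2$. Use the second inequality of
lemma~\ref{bound} once for each nontrivial cycle, after applying the
derivations belonging to the other factors. We get
$0\le\int_{K_n}\gamma N_\pi\le\theta_\pi I$. Newton's formulas then give
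\[
\prod_jk_j!\int_{K_n}\gamma\prod_jc_{2k_j}
=\sum_{\pi\in\Gamma}\operatorname{sgn}(\pi)\int_{K_n}\gamma N_\pi
\ge\Bigl(2-\sum_{\pi\in\Gamma}\theta_\pi\Bigr)I .
\]
A permutation is determined by its set of nontrivial cycles. Hence
$\sum\theta_\pi\le e^T$, where $T$ is the sum of $\theta$ over all
nontrivial cycles in $\Gamma$. The $l$-cycles of $\Sym_{k_j}$ contribute
$T_l=\theta_l\,k_j!/(l\,(k_j-l)!)$. Here $T_2=8k_j(k_j-1)/(3m)$, and
\[
\frac{T_{l+1}}{T_l}=\frac{4l(2l+1)(k_j-l)}{3m(l+1)}
\le\frac{2k_j^2}{3m}\le\frac{k_j(k_j-1)}m\le\frac15 .
\]
Thus $T\le\frac54\cdot\frac8{15}=\frac23<\log2$, and the theorem
follows. \qed

\section{The sum over Young diagrams}

It remains to prove propositions \ref{geometry}, \ref{order} and
\ref{flow}. At the end we add a remark on the total Chern class.

\subsubsection*{Proof of proposition~\ref{geometry}}
Let $\varphi$ be a multiplicative class which equals $\Phi_f$ on
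symplectic bundles. The induction of \cite{EGL} uses only the incidence
variety and proper push-forwards. It is therefore valid equivariantly,
also on the plane when integrals are defined by localization; see
\cite[\S3]{WZ} for this version. It expresses each homogeneous part of
$\int_{H_n}\varphi(T)$ as a universal polynomial in the numbers
$\int_Sc_1^ic_2^j$. The logarithm of the generating series is additive on
disjoint unions. On unions of sufficiently many planes with independent
weights, any finite set of those numbers is algebraically independent.
So there is a universal power series $U$ with
\[
\log\sum_nz^n\int_{H_n}\varphi(T)=\int_SU(z;c_1,c_2).
\]

Give the plane the weights $\pm\sqrt{-1}\,t$. The tangent weights at the
fixed point $\lambda$ are $\pm\sqrt{-1}\,th$ \cite{ES87}. Hence
$\log Z_f=t^{-2}U(z;0,t^2)$. It follows that $F=U(z;0,0)$, and that
$\int_SU=24\,G$ on a K3 surface.

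Let $U_\pm$ be the series belonging to $\varphi\,e^{\pm c_1}$. On the
plane with arbitrary weights we have $c_1(H_n)=nc_1(S)$, so
$U_\pm=U(ze^{\pm c_1};c_1,c_2)$. For a projective surface with
$c_1^2\ne0$, Nieper-Wi\ss kirchen \cite[Theorem~1]{NW} proved that
\[
\sum_nz^n\int_{K_{n-1}}\varphi(T)
=\frac1{c_1^2}\,D^2\int_S(U_++U_--2U).
\]
The last integral is $c_1^2\,D^2F$. \qed

\medskip
For a partition $\lambda$, let $\xi_i$ and $\eta_j$ be the contents of
the boxes which can be added and removed, respectively. Put
\[
E_\lambda(s)=\sum_ie^{s\xi_i}-\sum_je^{s\eta_j}
=\sum_jm_j(\lambda)\frac{s^j}{j!}.
\]
Then $m_0=1$, $m_1=0$ and $m_2=2|\lambda|$. Adding a box of content $c$
adds $4\sinh^2(s/2)\,e^{sc}$ to $E_\lambda$. The standard formula for the
character of the tangent space at $\lambda$ reads
\begin{equation}\label{hooks}
E_\lambda(s)E_\lambda(-s)=1+4\sinh^2(s/2)\sum_h2\cosh sh .
\end{equation}

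For $\mu\ne\emptyset$, consider the sum, over all subsets
$B\subseteq\{1,\dots,|\lambda|\}$ with $|\mu|$ elements, of all
permutations of $B$ of type $\mu$. Let $\Sigma_\mu(\lambda)$ be the
scalar by which it acts on the representation $\lambda$. Give $m_j$ the
weight $j$. By \cite[\S4]{IO}, the polynomials in $m_2,m_3,\dots$ of
weight at most $d$ are spanned by $1$ and the $\Sigma_\mu$ with
$\|\mu\|\le d-2$. By \eqref{hooks}, $\sum_hh^{2k}$ is such a polynomial,
of weight at most $2k+2$.

\subsubsection*{Proof of proposition~\ref{order}}
Transposition preserves hook lengths and multiplies $p_\mu$ by
$(-1)^{\|\mu\|}$. This proves the first assertion. Also,
$\kappa_f(\mu)$ is even in $t$. We prove that
$\kappa(\mu)=O(t^{\|\mu\|})$ in greater generality (cf.\ \cite{Sn}),
namely when $\prod_hf(th)$ is replaced in \eqref{kappa} by $e^{g}$,
where
\begin{equation}\label{general}
g=\sum_ka_kt^{2k}\sum_hh^{2k}+\sum_{j\ge2}\epsilon_jt^{j-2}m_j
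\end{equation}
and the $a_k$, $\epsilon_j$ are formal variables.

By the above, $g=\sum b_\nu\Sigma_\nu$ with $b_\nu=O(t^{\|\nu\|})$. So
$g$ is given by a central element $\sum_Bg_B$, where $g_B$ is a
combination of permutations of $B$. Expand its exponential in products
$g_{B_1}\cdots g_{B_r}$. Factors with disjoint supports commute, so
grouping the products by the set partition generated by the $B_i$ gives
an expression of the form \eqref{blocks}. Hence $\kappa$ is the sum of
those terms for which this partition has a single block. By
\eqref{triangle}, such a term of cycle type $\mu$ has order at least
$\|\mu\|$ in $t$. \qed

\subsubsection*{Proof of proposition~\ref{flow}}
We derive an equation for the limit shape in the sense of \cite{NO}, by
the cancellation of poles used in \cite{Nek}. Then we show that its
solution satisfies a wave equation. This step is a formal version of an
idea of Krein \cite{Kr} for convolution equations on an interval.

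It suffices to work over a ring $R$ generated by finitely many nilpotent
$a_k$, the others being zero. Let $\mathfrak n$ be the ideal they
generate. Then $\Lambda=\log f$ is a polynomial. Let $\wt(\lambda)$ be
the term of $Z_f$ belonging to $\lambda$, and $\langle\ \rangle$ the
average with respect to these weights. By the result proved for
\eqref{general}, a joint cumulant of $r$ of the functions $t^jm_j$ is
$O(t^{2r-2})$. Hence the limits $M_j=\lim_{t\to0}\langle t^jm_j\rangle$
exist in $R[[z]]$, and the average of a polynomial in the $t^jm_j$ tends
to the same polynomial in the $M_j$. We have $M_2=2A$, and $M_j=0$ for
odd $j$ by transposition.

Put
\[
Y_\lambda=\frac{\prod(x-t\xi_i)}{\prod(x-t\eta_j)},\qquad
\phi_\lambda=f(t)\,\frac{\prod f(x-t\xi_i)}{\prod f(x-t\eta_j)} .
\]
Let $\nu$ arise from $\lambda$ by adding a box of content $c$, and let
$\rho$ be the hook product of $\lambda$ divided by that of $\nu$.
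Kerov's formulas \cite{Ker} say that the residues of $1/Y_\lambda$ and
$Y_\nu$ at $x=tc$ are $\rho$ and $-t^2/\rho$. From \eqref{hooks} we get
\[
\wt(\nu)=zt^{-2}\rho^2\,\phi_\lambda(tc)\,\wt(\lambda).
\]
So all poles cancel in
$\langle Y_\lambda+z\phi_\lambda/Y_\lambda\rangle$. Expand at $x=\infty$
and let $t\to0$. We find that $Y+z\phi/Y$ is a polynomial in $x$, where
\[
Y=x\exp\Bigl(-\sum_{j\ge2}\frac{M_j}{j}\,x^{-j}\Bigr),\qquad
\phi=\exp\sum_{j\ge0}\frac{M_j}{j!}\,\Lambda^{(j)}(x).
\]

The polynomial $Q=(Y+z\phi/Y)/\sqrt\phi$ is odd and congruent to $x$
modulo $\mathfrak n$. By Hensel's lemma, $Q^2-4z$ is $x^2-\beta$ times an
invertible even polynomial, where $\beta$ is $4z$ times a unit of
$R[[z]]$. Put $y=\sqrt{x^2-\beta}$ and, formally,
$\vartheta=\log(Y/\sqrt{z\phi})$, so that $Q=2\sqrt z\cosh\vartheta$. Let
a dot denote $D$ and a prime $d/dx$. Differentiation gives
\[
\vartheta'=\frac{Q'}{\sqrt{Q^2-4z}}=\frac{P_0}y,\qquad
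\dot\vartheta=\frac{\dot Q-Q/2}{\sqrt{Q^2-4z}}=\frac{P_1}y ,
\]
with $P_0$ an even and $P_1$ an odd polynomial. The equality of the mixed
derivatives implies $\dot\beta P_0\equiv-2xP_1$ modulo $y^2$. Put
$w=\dot\beta^2/4\beta\in R[[z]]$. Since $x$ is not a zero divisor modulo
$y^2$, it follows that $\dot\beta P_1/2+wxP_0$ is divisible by $y^2$.
Therefore
\begin{equation}\label{wave}
\ddot\vartheta-w\vartheta''=P/y
\end{equation}
for some odd polynomial $P$.

Let $\delta_j=\ddot M_j-j(j-1)wM_{j-2}$ for $j\ge2$. The left hand side
of \eqref{wave} is
\[
-\sum_j\frac{\delta_j}{j}\,x^{-j}
-\frac12\sum_j\frac{\delta_j}{j!}\,\Lambda^{(j)}(x).
\]
Let $\mathfrak a$ be the ideal generated by the $\delta_j$. The
polynomial part of $P/y$ has its coefficients in $\mathfrak{na}$. As $P$
is odd, it is recovered from this polynomial part by a unitriangular
linear map. So all coefficients of $P/y$ lie in $\mathfrak{na}$. Thus
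$\mathfrak a=\mathfrak{na}$, whence $\mathfrak a=0$. In particular
$\delta_2=0$ gives $w=D^2A$.

We have shown that $\psi=\sum M_js^j/j!$ satisfies $D^2\psi=s^2w\psi$.
Consequently
\[
D^3(\psi^2)=s^2\bigl(4w\,D(\psi^2)+2(Dw)\,\psi^2\bigr),
\]
which by \eqref{lenard} means that $\psi^2=\sum\omega_ks^{2k}$. Finally,
replace $s$ by $ts$ in \eqref{hooks}, take averages and let $t\to0$.
This gives
\[
\tfrac12(2k)!\,\omega_{k+1}
=\lim_{t\to0}\Bigl\langle t^{2k+2}\sum_hh^{2k}\Bigr\rangle
=\frac{\partial F}{\partial a_k}. \qed
\]

\subsubsection*{The total Chern class}
If $f=1+ux^2$ is positive without truncation, the proof of
theorem~\ref{main} shows that all Chern numbers of both series are
positive. We have not been able to prove that it is. We can prove the
inequality for $\kappa^0$ when $\mu$ has at most one part larger than
$1$. These $\mu$ correspond to subschemes with a single non-reduced
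point, and the result applies to $1+ux^2$ since there
$r_m=\sigma(m)u^{m-1}$.

\begin{prop}
For every $f$, the coefficient $\kappa^0_f(k,1^j)$ is given by a
universal polynomial in the $r_i$ with nonnegative coefficients.
\end{prop}

\begin{proof}
Invert the series $Y$, and write $x=Y+\sum_{k\ge1}R_{k+1}Y^{-k}$. The top
weight part of $k\Sigma_{(k)}$ is the $(k+1)$-st free cumulant of the
diagram \cite[\S10]{IO}. Differentiating \eqref{kappa} with respect to
$p_k$ therefore gives
$R_{k+1}=\sum_j\kappa^0_f(k,1^j)\,z^{k+j}/j!$.

Put $v=-\log Y$ and $\Psi=\sum R_{k+1}e^{kv}/k$, so that
$x=e^{-v}+\Psi_v$. The vanishing of the $\delta_j$ says that
$\ddot v=wv''$. With $z$ and $v$ as independent variables, this means
that $\ddot\Psi-(\dot x^2-w)/x_v$ does not depend on $v$. It vanishes at
$e^v=0$, so we obtain the Monge--Amp\`ere equation
\[
e^{-v}\ddot\Psi=D^2A+\ddot\Psi\,\Psi_{vv}-\dot\Psi_v^{\,2}.
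\]
An ordered pair of terms $z^ie^{kv}$, $z^{i'}e^{k'v}$ of $\Psi$ enters
the quadratic part with the factor $\frac12(ik'-i'k)^2\ge0$. The
proposition follows by induction on $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNW} S.~Boissi\`ere and M.~A. Nieper-Wi\ss kirchen,
\emph{Universal formulas for characteristic classes on the Hilbert
schemes of points on surfaces}, arXiv:math/0507470.

\bibitem{CMSS} B.~Collins, J.~Mingo, P.~\'Sniady and R.~Speicher,
\emph{Second order freeness and fluctuations of random matrices III},
Doc. Math. \textbf{12} (2007), 1--70.

\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn,
\emph{On the cobordism class of the Hilbert scheme of a surface},
J. Algebraic Geom. \textbf{10} (2001), 81--100.

\bibitem{ES87} G.~Ellingsrud and S.~A. Str{\o}mme,
\emph{On the homology of the Hilbert scheme of points in the plane},
Invent. Math. \textbf{87} (1987), 343--352.

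\bibitem{ES} G.~Ellingsrud and S.~A. Str{\o}mme,
\emph{An intersection number for the punctual Hilbert scheme of a
surface}, Trans. Amer. Math. Soc. \textbf{350} (1998), 2547--2552.

\bibitem{GS} L.~G\"ottsche and W.~Soergel,
\emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth
algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.

\bibitem{IO} V.~Ivanov and G.~Olshanski,
\emph{Kerov's central limit theorem for the Plancherel measure on Young
diagrams}, Symmetric Functions 2001, Kluwer, 2002, 93--151.

\bibitem{Kaw} N.~Kawanaka,
\emph{A $q$-series identity involving Schur functions and related
topics}, Osaka J. Math. \textbf{36} (1999), 157--176.

\bibitem{Ker} S.~V. Kerov,
\emph{Anisotropic Young diagrams and Jack symmetric functions},
Funct. Anal. Appl. \textbf{34} (2000), 41--51.

\bibitem{Kr} M.~G. Krein,
\emph{On a new method of solving linear integral equations of the first
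and second kind}, Dokl. Akad. Nauk SSSR \textbf{100} (1955), 413--416.

\bibitem{Li} P.~Li,
\emph{The complex genera, symmetric functions and multiple zeta values},
arXiv:2112.01192.

\bibitem{Nek} N.~Nekrasov,
\emph{BPS/CFT correspondence: non-perturbative Dyson--Schwinger
equations and $qq$-characters}, J. High Energy Phys. (2016), no.~3, 181.

\bibitem{NO} N.~Nekrasov and A.~Okounkov,
\emph{Seiberg--Witten theory and random partitions}, The Unity of
Mathematics, Progr. Math. \textbf{244}, 2006, 525--596.

\bibitem{NW} M.~A. Nieper-Wi\ss kirchen,
\emph{On the Chern numbers of generalised Kummer varieties},
Math. Res. Lett. \textbf{9} (2002), 597--606; arXiv:math/0204197.

\bibitem{NW2} M.~A. Nieper-Wi\ss kirchen,
\emph{Equivariant cohomology, symmetric functions and the Hilbert scheme
of points on the total space of the invertible sheaf $\mathcal O(-2)$
over the projective line}, arXiv:math/0610834.

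\bibitem{OSV} G.~Oberdieck, J.~Song and C.~Voisin,
\emph{Hilbert schemes of K3 surfaces, generalized Kummer, and cobordism
classes of hyper-K\"ahler manifolds}, Pure Appl. Math. Q. \textbf{18}
(2022), 1723--1748.

\bibitem{Sn} P.~\'Sniady,
\emph{Gaussian fluctuations of characters of symmetric groups and of
Young diagrams}, Probab. Theory Related Fields \textbf{136} (2006),
263--297.

\bibitem{Vas} E.~Vasserot,
\emph{Sur l'anneau de cohomologie du sch\'ema de Hilbert de
$\mathbf C^2$}, C. R. Acad. Sci. Paris S\'er. I \textbf{332} (2001),
7--12.

\bibitem{WZ} Z.-L. Wang and J.~Zhou,
\emph{Hilbert schemes, Chern characters of tangent bundles, and
quasimodular forms}, arXiv:2612.16413.

\end{thebibliography}

\end{document}
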